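\documentclass[a4paper,12pt,leqno]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1\mid #2\rangle}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}
\title{The Hadamard property of fermionic projector states from an
anticommutator identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fewster and Lang used the fermionic projector to construct pure quasifree
states of the massive Dirac field on ultrastatic slabs with compact spatial
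section. They proved that these states are Hadamard if the time cut-off is
smooth, and generically not Hadamard if it is sharp. We give a short proof
of both statements that needs no mode expansion. The anticommutator of
$\gamma^0$ with the Hamiltonian determines, in closed form, the square of
the difference between the projection defining the state and the
positive-frequency projection. This yields a necessary and sufficient
condition for the Hadamard property, and also their results on fluctuations
of Wick polynomials. In addition, we show that the exceptional slab lengths
lie in an arithmetic progression and can occur for at most one mass.
\end{abstract}

%======================================================================
\section{Introduction}
%======================================================================

A general curved spacetime has no preferred vacuum, so any prescription
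that produces a state from the geometry has to be tested against the
Hadamard condition. For the scalar field, the SJ prescription
\cite{AAS12} fails this test on almost all ultrastatic slabs, as Fewster
and Verch showed \cite{FV12}. Brum and Fredenhagen \cite{BF14} restored the
Hadamard property by smoothing the cut-off in time. A review is given in
\cite{Few18}.

Fewster and Lang \cite{FL15} treated the Dirac field, starting from the
fermionic projector of Finster and Reintjes \cite{FR15}. To each
nonnegative integrable function $f$ of time they assigned a gauge
invariant, pure and quasifree \emph{FP-state}. Their main result has two
parts. The \emph{unsoftened} state, for which $f$ is the characteristic
function of the time interval of the slab, is not Hadamard unless the
length of that interval lies in a null set \cite[Thm.~3.4]{FL15}. Every
\emph{softened} state, for which $f$ is smooth with compact support, is
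Hadamard \cite[Thm.~3.5]{FL15}.

Their proof is the only one we know of. It constructs an eigenbasis of the
Hamiltonian $H$ in which modes of opposite energy are suitably paired, and
diagonalises a $2\times2$ matrix for each pair. The negative part then uses
the spectrum of an auxiliary Hilbert--Schmidt operator on a smaller slab.
For the positive part, a mode sum is moved to $(S^1\times\Sigma)^2$, where
$\Sigma$ is the spatial section, and shown to converge in every Sobolev
space. This uses two further elliptic operators, estimates for tensor
products and an eigenvalue counting bound.

In this paper we replace those steps by two short lemmas. Let $Q_f$ and
$Q_0$ be the projections that define the FP-state and the ground state, and
normalise $f$ to have unit integral. Lemma~\ref{lem:identity} derives from
$H\gamma^0+\gamma^0H=2m$ the identity
\[
 (Q_f-Q_0)^2=\tfrac12-\tfrac12
 \Bigl(1+|\hat f(2H)|^2\,(H^2/m^2-1)\Bigr)^{-1/2}.
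\]
Lemma~\ref{lem:test} shows that the state is Hadamard exactly when
$(Q_f-Q_0)H^n$ is bounded for all $n$. So the state is Hadamard exactly
when $\hat f(2\lambda)$ decreases rapidly on the spectrum of $H$, and both
parts of the main result follow in a few lines each. The general facts that
we quote (elliptic theory, Araki's description of quasifree states, and
comparison with the ground state as a test of the Hadamard property) are
also assumed in \cite{FL15}. No result proved there is used.

Several ingredients are borrowed. The splitting of $\gamma^0$ into a
conserved and an oscillating part is the classical one from Schr\"odinger's
Zitterbewegung; see \cite[Chap.~1]{Tha92}. Studying two projections through
the square of their difference is standard; see \cite{ASS94}. Finster,
Murro and R\"oken \cite{FMR16} proved a Hadamard property for the fermionic
projector in an external potential on Minkowski space by operator bounds
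involving powers of the Hamiltonian. Lemma~\ref{lem:test} is an elementary
instance of that familiar principle. The role of the decay of the Fourier
transform of the cut-off was recognised in \cite{BF14,FL15}, and the null
set argument in Theorem~\ref{thm:sharp} is that of \cite{FV12}.

The proof of the main result ends with Subsection~\ref{sec:soft}. The two
subsections after it recover the theorems of \cite{FL15} on fluctuations
and reduce the set of possible exceptions in the unsoftened case.

%======================================================================
\section{The quantised Dirac field on an ultrastatic slab}
%======================================================================

\subsection{The Dirac Hamiltonian}

Let $(\Sigma,h)$ be a compact, connected, oriented Riemannian
$3$-manifold without boundary, with a global oriented orthonormal frame
$(\eta_1,\eta_2,\eta_3)$. The slab is $M=(a,b)\times\Sigma$ with metric
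$dt^2-h$, and its \emph{length} is $L=b-a<\infty$. We choose the origin of
time so that $a<0<b$. Spinors are $\CC^4$-valued functions, and
$u^\dagger=u^*\gamma^0$ is the Dirac adjoint; its inverse is also written
$\dagger$. The matrix $\gamma^0$ is Hermitean and
$\gamma^1,\gamma^2,\gamma^3$ are anti-Hermitean. For mass $m>0$, the Dirac
operator is
\[
 \gamma^0(-\iu\partial_t+H),\qquad H=H_0+m\gamma^0,\qquad
 H_0=-\iu\gamma^0\gamma^j\nabla_{\eta_j},
\]
where $\nabla$ is the spin connection and $j$ is summed over $1,2,3$.

Both $H_0$ and $H$ are symmetric elliptic operators of first order in
$\Kc=L^2(\Sigma,\CC^4)$. Any such operator is essentially self-adjoint and
has an unbounded discrete spectrum of finite multiplicity. The domain of
its $n$th power, with the graph norm, is the Sobolev space of order $n$
\cite[Chap.~III, \S\S2,\,5]{LM89}. In particular,
$\Dc:=\bigcap_n\Dom H^n=C^\infty(\Sigma,\CC^4)$.

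The connection coefficients are quadratic in the spatial
$\gamma$-matrices, so $\gamma^0$ anticommutes with $H_0$. Therefore
\begin{equation}\label{eq:alg}
 H^2=H_0^2+m^2,\qquad H\gamma^0+\gamma^0H=2m .
\end{equation}
Thus $H$ has a bounded inverse, and by the Sobolev embedding theorem in
dimension three,
\begin{equation}\label{eq:sob}
 H^{-k-2}:\Kc\longrightarrow C^k(\Sigma,\CC^4)
 \quad\text{is bounded for } k=0,1,2,\ldots
\end{equation}

\subsection{Quasifree states and the reference state}

We identify a solution $e^{-\iu tH}\psi$ of the Dirac equation with its
initial value $\psi$, so that the Hilbert space of spinor solutions is
$\Kc$. The Dirac adjoint identifies the space of cospinor solutions with
the conjugate space $\overline{\Kc}$. By Duhamel's formula, the
advanced-minus-retarded solution with source $u\in C_0^\infty(M,\CC^4)$ is
\begin{equation}\label{eq:S}
 Su=-\iu J\gamma^0u,\qquad\text{where}\qquad
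 Ju:=\int_a^b e^{\iu tH}u(t,\cdot)\,dt .
\end{equation}

The field algebra is the $C^*$-completion of the self-dual CAR-algebra over
$\Kc\oplus\overline{\Kc}$ with the involution
$\Gamma(\psi\oplus\overline\varphi)=\varphi\oplus\overline\psi$. Its
generators $B(\xi)$ are linear in $\xi$ and obey $B(\xi)^*=B(\Gamma\xi)$
and $\{B(\xi)^*,B(\xi')\}=\ip{\xi}{\xi'}$. For every orthogonal projection
$P$ with $P+\Gamma P\Gamma=1$ there is a unique quasifree state with
$\omega(B(\xi)^*B(\xi'))=\ip{\xi}{P\xi'}$, and this state is pure
\cite[Lem.~3.3 and 4.3]{Ara70}.

Any orthogonal projection $Q$ on $\Kc$ therefore defines a pure quasifree
state $\omega_Q$, through $P=Q\oplus\overline{(1-Q)}$. The state is gauge
invariant because $P$ commutes with $z\oplus\bar z$ for $|z|=1$. The field
smeared with a test spinor $u$ and a test cospinor $v$ is
$B(Su\oplus\overline{Sv^\dagger})$, so the two-point distribution is
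\begin{equation}\label{eq:W}
 W_Q[(u\oplus v)\otimes(u'\oplus v')]
 =\ip{Sv^\dagger}{QSu'}+\ip{Sv'^\dagger}{(1-Q)Su}.
\end{equation}
The projection $Q_0=\chi_{(0,\infty)}(H)$ gives the ground state, which is
Hadamard \cite{SV00,DH06}. Consequently $\omega_Q$ is Hadamard if and only
if $W_Q-W_{Q_0}$ has a smooth kernel on $M\times M$ \cite{SV01,San10}. As
in \cite{FL15}, this is the form of the Hadamard condition that we use.

\subsection{The Hadamard condition as an operator bound}

\begin{lem}\label{lem:test}
Let $Q$ be an orthogonal projection on $\Kc$ that commutes with $H^{-2}$,
and put $R=Q-Q_0$. Then $\omega_Q$ is Hadamard if and only if, for every
$n\ge0$, the operator $RH^n$ on $\Dc$ is bounded in the norm of $\Kc$.
\end{lem}

\begin{proof}
By \eqref{eq:S} and \eqref{eq:W}, the state is Hadamard if and only if the
form $\ip{Ju}{RJu'}$ has a smooth kernel $K$ on $M\times M$.

Suppose that it does. Take $u=\delta\otimes\psi$ and
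$u'=\delta\otimes\psi'$, where $\psi,\psi'\in\Dc$ and
$\delta\in C_0^\infty(a,b)$ runs through an approximate identity at $t=0$.
Then $Ju\to\psi$ and $Ju'\to\psi'$, so $R$ has the smooth kernel
$K(0,x;0,x')$. Integration by parts shows that $RH^n$ has a smooth kernel
too. As $\Sigma$ is compact, $RH^n$ is bounded.

For the converse, fix $k\ge0$ and put $n=2k+4$. Let $T$ be the bounded
extension of $RH^{2n}$. Since $R$ commutes with $H^{-2}$, we have
$R=H^{-n}TH^{-n}$. Writing $\ev_x$ for evaluation at $x\in\Sigma$, define
\[
 F(t,x)=\bigl(\ev_xH^{-k-3}\bigr)\bigl(e^{-\iu tH}H^{-k-1}\bigr)
 :\Kc\longrightarrow\CC^4 .
\]
Applied to unit vectors, each factor has uniformly bounded derivatives up
to order $k+1$: the first in $x$ by \eqref{eq:sob}, and the second in $t$
by the spectral theorem. By Taylor's theorem both factors, and hence $F$,
are $C^k$ in operator norm. Now $H^{-n}Ju=\int_MF(q)^*u(q)\vol_M(q)$, so
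our form has the $C^k$ kernel
\[
 K(q,q')=F(q)\,T\,F(q')^* .
\]
A continuous kernel is unique and $k$ was arbitrary, so $K$ is smooth.
\end{proof}

%======================================================================
\section{FP-states and the Hadamard condition}
%======================================================================

Let $f\in L^1(\RR)$ be nonnegative and nonzero, and write
$\hat f(\lambda)=\int f(t)e^{\iu\lambda t}\,dt$. Extend solutions to
$\RR\times\Sigma$ and consider the Hermitean form
$\int f\,\psi^\dagger\varphi\vol$. It is represented on $\Kc$ by the
bounded self-adjoint operator
\begin{equation}\label{eq:A}
 A_f=\int_\RR f(t)\,e^{\iu tH}\gamma^0e^{-\iu tH}\,dt ,
\end{equation}
where the integral converges strongly. The FP-state of \cite{FL15} is
\[
 \omega_f:=\omega_{Q_f},\qquad Q_f:=\chi_{(0,\infty)}(A_f).
\]
Like every $\omega_Q$, it is gauge invariant, pure and quasifree.
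Multiplying $f$ by a positive constant does not change $Q_f$, so we assume
$\hat f(0)=1$. For $|\lambda|\ge m$, set
\[
 r_f(\lambda)=|\hat f(2\lambda)|\sqrt{\lambda^2/m^2-1},\qquad
 c_f(\lambda)=\bigl(1+r_f(\lambda)^2\bigr)^{-1/2}.
\]
These functions are even because $f$ is real. Finally, put
$\epsilon=\sgn H$ and $\epsilon_f=\sgn A_f$.

\begin{lem}\label{lem:identity}
The operator $A_f$ is injective and commutes with $H^{-2}$. Moreover,
\begin{equation}\label{eq:key}
 \epsilon\epsilon_f+\epsilon_f\epsilon=2c_f(H)
 \qquad\text{and}\qquad
 (Q_f-Q_0)^2=\tfrac12\bigl(1-c_f(H)\bigr).
\end{equation}
\end{lem}

\begin{proof}
Write $\gamma^0=mH^{-1}+Z$. By \eqref{eq:alg}, the bounded self-adjoint
operator $Z$ anticommutes with $H^{-1}$. Hence $Zg(H)=g(-H)Z$ for every
bounded Borel function $g$, and $(\gamma^0)^2=1$ gives $Z^2=1-m^2H^{-2}$.
In particular $e^{\iu tH}Ze^{-\iu tH}=e^{2\iu tH}Z$, so \eqref{eq:A}
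becomes
\begin{equation}\label{eq:split}
 A_f=mH^{-1}+Y,\qquad Y=\hat f(2H)Z .
\end{equation}
Here $Y=A_f-mH^{-1}$ is self-adjoint. It commutes with even functions of
$H$ and anticommutes with odd ones. Thus $A_f$ commutes with $H^{-2}$, and
\[
 A_f^2=m^2H^{-2}+YY^*=m^2H^{-2}+|\hat f(2H)|^2\,(1-m^2H^{-2}).
\]
So $|A_f|$ is the strictly positive function
$m/(|\lambda|c_f(\lambda))$ of $H$. It is therefore injective, has dense
range and commutes with $\epsilon$. As $Y$ anticommutes with $\epsilon$,
\[
 (\epsilon\epsilon_f+\epsilon_f\epsilon)\,|A_f|
 =\epsilon A_f+A_f\epsilon=2m|H|^{-1}=2c_f(H)\,|A_f| .
\]
This proves the first identity. The second follows on squaring
$Q_f-Q_0=\frac12(\epsilon_f-\epsilon)$, since $\epsilon^2=\epsilon_f^2=1$.
\end{proof}

Call a function $g$ on the spectrum $\sigma(H)$ \emph{rapidly decreasing}
if $\lambda^ng(\lambda)$ is bounded on $\sigma(H)$ for every $n\ge0$.
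Limits in $\lambda$ will always be taken as $|\lambda|\to\infty$ in
$\sigma(H)$.

\begin{prop}\label{prop:crit}
The following are equivalent: \emph{(a)} $\omega_f$ is Hadamard;
\emph{(b)} $1-c_f$ is rapidly decreasing on $\sigma(H)$;
\emph{(c)} $\lambda\mapsto\hat f(2\lambda)$ is rapidly decreasing on
$\sigma(H)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:identity}, $Q_f$ commutes with $H^{-2}$ and
\[
 \|(Q_f-Q_0)H^n\psi\|^2
 =\tfrac12\ip{\psi}{H^{2n}(1-c_f(H))\psi},\qquad\psi\in\Dc .
\]
So (a) and (b) are equivalent by Lemma~\ref{lem:test}. Next,
$1-c_f=r_f^2\cdot c_f^2/(1+c_f)$, and the last factor tends to $\frac12$
if either $1-c_f$ or $r_f$ tends to zero. Hence (b) is equivalent to the
rapid decrease of $r_f$, which is (c).
\end{proof}

\subsection{The unsoftened state is generically not Hadamard}

For $f=L^{-1}\chi_{(a,b)}$ we have
\begin{equation}\label{eq:sharp}
 |\hat f(2\lambda)|=\frac{|\sin L\lambda|}{L|\lambda|}.
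\end{equation}
The two terms in \eqref{eq:split} are then of the same order at high
energy, unless $L$ belongs to the Borel set
\[
 \Ec=\{L>0:\ \sin L\lambda\to0\}.
\]

\begin{thm}\label{thm:sharp}
If $L\notin\Ec$, the unsoftened FP-state on a slab of length $L$ is not
Hadamard. The set $\Ec$ has Lebesgue measure zero.
\end{thm}

\begin{proof}
The first statement follows from \eqref{eq:sharp} and
Proposition~\ref{prop:crit}. For the second, we argue as in \cite{FV12}.
Let $E$ be a bounded Borel subset of $\Ec$. The integral
$\int_E\sin^2(L\lambda)\,dL$ tends to $0$ by dominated convergence, and to
$|E|/2$ by the Riemann--Lebesgue lemma. So $|E|=0$.
\end{proof}

\subsection{All softened states are Hadamard}\label{sec:soft}

\begin{thm}\label{thm:soft}
If $f\in C_0^\infty(\RR)$ is nonnegative and not identically zero, then
$\omega_f$ is Hadamard.
\end{thm}

\begin{proof}
Since $\hat f$ is a Schwartz function, condition (c) of
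Proposition~\ref{prop:crit} holds.
\end{proof}

\subsection{Fluctuations of Wick polynomials}

The identity \eqref{eq:key} also gives \cite[Thms.~3.9 and 3.10]{FL15},
whose scalar precursors are in \cite{FV13}. Since $Q_f$ commutes with
$H^{-2}$, its range and kernel have orthonormal bases $(\kappa_j^+)$ and
$(\kappa_l^-)$ of eigenvectors of $|H|$; any such bases will do. In the
Fock representation of $\omega_f$, with vacuum $\Omega$ and annihilation
operators $b_j$ and $d_l$, the field is
\[
 \Psi_t=\sum_jb_j\,e^{-\iu tH}\kappa_j^+
       +\sum_ld_l^*\,e^{-\iu tH}\kappa_l^- .
\]
Following \cite{FL15}, consider for $p\ge1$ the Wick polynomials
\[
 \varrho^{(p)}=\tfrac{\iu}{2}\,
 {:}\Psi^\dagger\gamma^0\partial_t^{2p-1}\Psi
 -(\partial_t^{2p-1}\Psi)^\dagger\gamma^0\Psi{:}\,,
\]
normal ordered with respect to $\Omega$. The energy density is
$\varrho^{(1)}$. Smear $\varrho^{(p)}$ with $g\otimes1$, where
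$g\in C_0^\infty(a,b)$ has unit integral. Because
$\partial_t\Psi=-\iu H\Psi$,
\[
 \varrho^{(p)}(g\otimes1)\Omega
 =(-1)^{p-1}\sum_{j,l}\ip{\kappa_j^+}{H^{2p-1}\kappa_l^-}\,
 b_j^*d_l^*\Omega .
\]
The expectation value vanishes, so the squared fluctuation is
\[
 V_p=\sum_{j,l}|\ip{\kappa_j^+}{H^{2p-1}\kappa_l^-}|^2\in[0,\infty].
\]

\begin{thm}
An FP-state is Hadamard if and only if $V_p<\infty$ for all $p$. In
particular, it is Hadamard if all its Wick polynomials have finite
fluctuations. In the unsoftened state, $V_1=\infty$ whenever $L\notin\Ec$.
\end{thm}

\begin{proof}
Let $\kappa$ be one of the basis vectors, with $|H|\kappa=\lambda\kappa$
and $\epsilon_f\kappa=\pm\kappa$. By \eqref{eq:key},
$\frac12(1\pm\epsilon_f)\epsilon\kappa=\pm c_f(\lambda)\kappa$. Hence the
component of $H^{2p-1}\kappa=\lambda^{2p-1}\epsilon\kappa$ in the opposite
eigenspace of $\epsilon_f$ has squared norm
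$\lambda^{4p-2}(1-c_f(\lambda)^2)$. Summing over the $\kappa_j^+$ gives
$V_p$, and so does summing over the $\kappa_l^-$. Therefore
\[
 2V_p=\Tr\bigl[H^{4p-2}\bigl(1-c_f(H)^2\bigr)\bigr].
\]
If all these traces are finite, then $1-c_f$ is rapidly decreasing. The
converse holds because $H^{-2}$ maps $\Kc$ boundedly into the continuous
functions on the compact space $\Sigma$, and so is Hilbert--Schmidt. Now
apply Proposition~\ref{prop:crit}. Finally, $V_1<\infty$ forces
$r_f\to0$. By \eqref{eq:sharp}, this means $L\in\Ec$ in the unsoftened
case.
\end{proof}

\subsection{The exceptional lengths}

Theorem~\ref{thm:sharp} can be strengthened as follows.

\begin{prop}
Fix $(\Sigma,h)$ and its frame. The set $\Ec$ does not depend on $m$, and
is either empty or equal to $\{L_0,2L_0,3L_0,\ldots\}$ for some $L_0>0$.
For all masses $m>0$ with at most one exception, the unsoftened FP-state
fails to be Hadamard for every $L>0$.
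\end{prop}

\begin{proof}
The eigenvalues of $|H|$ are $\sqrt{\mu^2+m^2}=|\mu|+o(1)$ with
$\mu\in\sigma(H_0)$, so $\Ec$ is independent of $m$. The inequality
\begin{equation}\label{eq:sin}
 |\sin(x\pm y)|\le|\sin x|+|\sin y|
\end{equation}
shows that $\Ec\cup\{0\}\cup(-\Ec)$ is a subgroup of $\RR$. To see that it
is cyclic, it suffices to exclude small $L>0$.

Let $\phi$ be the distance from a point of $\Sigma$, restricted to a small
punctured ball $U$ about that point, so that $\phi$ is smooth and
$|d\phi|=1$. The matrix $\alpha=\gamma^0\gamma^j\eta_j(\phi)$ is traceless
and satisfies $\alpha^2=1$. We may thus choose a unit vector
$w\in C_0^\infty(U,\CC^4)$ with $\alpha w=w$. Then
\[
 (H-\nu)(e^{\iu\nu\phi}w)=e^{\iu\nu\phi}Hw,\qquad\nu\in\RR,
\]
so every real $\nu$ lies within $C:=\|Hw\|$ of $\sigma(H)$. If
$0<L<\pi/(2C)$, the choices $\nu=(n+\frac12)\pi/L$ give arbitrarily large
eigenvalues with $|\sin L\lambda|\ge\cos LC>0$. Hence $L\notin\Ec$.

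Now suppose that the unsoftened state is Hadamard for both $(L,m)$ and
$(L',m')$. Then $L,L'\in\Ec$, so they have a common integer multiple
$\ell>0$. By Proposition~\ref{prop:crit}, \eqref{eq:sharp} and
\eqref{eq:sin}, the function
\[
 \sin\Bigl(\ell\sqrt{\mu^2+m^2}-\ell\sqrt{\mu^2+m'^2}\Bigr)
 =\frac{\ell\,(m^2-m'^2)}{2|\mu|}+O(|\mu|^{-3})
\]
is rapidly decreasing on $\sigma(H_0)$. This forces $m=m'$.
\end{proof}

%======================================================================
\section{Summary}
%======================================================================

The operator $A_f$ is the sum of two anticommuting terms, $mH^{-1}$ and
$\hat f(2H)Z$. The first alone would give the ground state. The FP-state is
Hadamard precisely when the second is smoothing, that is, when
$\hat f(2\lambda)$ decreases rapidly on the spectrum of $H$. The theorems
of Fewster and Lang on softened and unsoftened states are two cases of this
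criterion, and their theorems on fluctuations follow from the same operator
identity.

For the unsoftened state, the possible exceptions are confined to one
arithmetic progression of lengths and one mass. We have not decided whether
an exception occurs for any geometry with $m>0$.

\end{document}
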